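\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\newcommand{\BO}{\mathrm{BO}}
\newcommand{\ZB}{\mathfrak B}
\newcommand{\ZM}{\mathfrak M}
\newcommand{\ZA}{\mathcal A}
\newcommand{\ZF}{\mathcal F}
\newcommand{\ZG}{\mathcal G}
\newcommand{\ZK}{\mathcal K}
\newcommand{\ZL}{\mathcal L}
\newcommand{\ZS}{\mathcal S}
\newcommand{\ZI}{\mathbb I}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title[Sparse domination by a Vitali selection]{Sparse domination of bounded oscillation operators by a Vitali selection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Karagulyan's theorem that a bounded oscillation
operator of weak type, on a measure space with a ball-basis, is dominated
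pointwise by a sparse operator. The proof has no stopping-time tree. Each ball
is given a good subset of at least half its measure, and the sparse family
comes from one Vitali-type selection in which the good subsets, rather than the
balls, must be disjoint. The same family dominates the maximal truncation of
the operator.
\end{abstract}

\maketitle

\section{Introduction}

In 2013 Lerner \cite{Ler1} gave a simple proof of Hyt\"onen's $A_2$ theorem
\cite{Hyt} by bounding Calder\'on--Zygmund operators in norm by sparse
operators. Conde-Alonso and Rey \cite{CoRe} and Lerner and Nazarov \cite{LeNa}
made this bound pointwise. Lacey \cite{Lac} found a recursive argument that
covers Dini kernels and non-homogeneous martingale transforms. It was
quantified by Hyt\"onen, Roncal and Tapiola \cite{HRT}, and simplified by
Lerner \cite{Ler2} and by Lerner and Ombrosi \cite{LeOm}. Abstract versions
based on dyadic cubes are due to Lorist \cite{Lor} and to Lerner, Lorist and
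Ombrosi \cite{LLO}.

In 2016 Karagulyan \cite{Kar1} proved a domination theorem that needs neither a
dyadic structure nor a doubling condition. It applies at once to
Calder\'on--Zygmund operators on spaces of homogeneous type, martingale
transforms, maximal functions and Carleson operators. His proof builds a tree
of stopping balls. Since different branches may overlap, the tree is then
thinned by two removal procedures, and what remains is shown to be sparse by a
counting argument. A multilinear extension was obtained in \cite{CIRXY}. The
simplest treatment known to us is Karagulyan's later paper \cite{Kar2}, which
keeps the technique of \cite{Kar1} and isolates its geometric part as a
separate proposition.

The purpose of this paper is to prove the theorem without constructing a tree.
We first recall the setting of \cite{Kar1}.

\begin{definition}
A \emph{ball-basis} of a measure space $(X,\ZM,\mu)$ is a family
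$\ZB\subset\ZM$, whose members are called balls, with four properties.
\begin{enumerate}
\item[B1)] Every ball has finite positive measure.
\item[B2)] Every two points of $X$ lie in a common ball.
\item[B3)] Given $E\in\ZM$ and $\varepsilon>0$, some finite or countable union
$U$ of balls satisfies $\mu(E\bigtriangleup U)<\varepsilon$.
\item[B4)] There is a constant $\ZK$ such that each ball $B$ has a \emph{hull}
$B^*\in\ZB$, with $\mu(B^*)\le\ZK\mu(B)$, which contains every ball $A$ that
meets $B$ and has $\mu(A)\le2\mu(B)$.
\end{enumerate}
\end{definition}

In particular $B\subset B^*$ and $\ZK\ge1$. We write $B^{**}=(B^*)^*$. Fix
$1\le r<\infty$ and put
\[
\av{f}_{B,r}=\left(\frac1{\mu(B)}\int_B|f|^r\right)^{1/r},\qquad
\av{f}^*_{B,r}=\sup_{A\in\ZB:\,A\supset B}\av{f}_{A,r}.
\]

\begin{definition}
Let $T$ map $L^r(X)$ to functions on $X$, not necessarily measurable, and let
$|T(cf)|=|c||Tf|$ for $c\in\mathbb R$ and $|T(f+g)|\le|Tf|+|Tg|$. We call $T$ a
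\emph{bounded oscillation} ($\BO$) operator if the following hold with some
constants $\ZL_1,\ZL_2$.
\begin{enumerate}
\item[T1)] For every ball $P$, all $x,x'\in P$ and all $f\in L^r(X)$,
\[
|T(f\ZI_{X\setminus P^*})(x)-T(f\ZI_{X\setminus P^*})(x')|
\le\ZL_1\av{f}^*_{P,r}.
\]
\item[T2)] For every ball $D$ with $D^*\ne X$ there is a ball $P\supsetneq D$
such that, for all $x\in D$ and all $f\in L^r(X)$,
\[
|T(f\ZI_{P^*\setminus D^*})(x)|\le\ZL_2\av{f}_{P^*,r}.
\]
\end{enumerate}
The \emph{maximal truncation} of $T$ is
\[
T^*f(x)=\sup_{D\in\ZB:\,x\in D}|T(f\ZI_{X\setminus D^*})(x)|.
\]
\end{definition}

\begin{definition}
Let $0<\gamma<1$. A family $\ZS\subset\ZB$ is \emph{$\gamma$-sparse} if its
members $A$ contain pairwise disjoint measurable sets of measure at least
$\gamma\mu(A)$. The corresponding sparse operator is
\[
\ZA_{\ZS,r}f=\sum_{A\in\ZS}\av{f}_{A,r}\,\ZI_A.
\]
\end{definition}

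From now on $T$ is a $\BO$ operator of weak type $(r,r)$ (see
Section~\ref{S2}), and
\[
\ZL=\ZL_1+\ZL_2+\|T\|_{L^r\to L^{r,\infty}}.
\]

\begin{theorem}\label{T1}
For every $f\in L^r(X)$ and every ball $B$ there is a countable
$1/(2\ZK^2)$-sparse family $\ZS\subset\ZB$ such that
\[
|Tf(x)|\le280\,\ZK^{10}\ZL\cdot\ZA_{\ZS,r}f(x)
\quad\text{for almost every }x\in B.
\]
\end{theorem}

\begin{theorem}\label{T2}
The family $\ZS$ in Theorem~\ref{T1} can be chosen so that also
\[
T^*f(x)\le240\,\ZK^{10}\ZL\cdot\ZA_{\ZS,r}f(x)
\quad\text{for every }x\in B.
\]
\end{theorem}

These statements contain Theorems 1.1 and 1.2 of \cite{Kar1}, where $\ZS$ is a
union of two sparse families and both bounds hold almost everywhere. A single
sparse family already appears in \cite{Kar2}, for functions supported in a ball
and for bases in which all unions of balls are measurable. That paper also has
vector-valued, fractional and exponential refinements, which we do not pursue.

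The idea is the following. To every ball $A$ meeting $B$ we attach a subset
$E_A$, of at least half its measure, on which $f\ZI_{A^{**}}$ is well behaved.
Passing from large scales to small ones, we take a maximal collection of balls
whose sets $E_A$ are disjoint. This collection is sparse by definition. By
maximality, every ball that meets $B$ also meets $E_S$ for a selected ball $S$
of about the same size or larger. This allows us to climb from any ball to the
scale of $B$, paying one average of $f$ for each selected ball on the way.
Condition T2) is used once at each step. We need neither the weak type of $T^*$
nor the fact that $T^*$ is a $\BO$ operator, both of which are proved in
\cite{Kar1}.

Several ingredients come from earlier work. Exceptional sets for localized
pieces of $f$ are used as in \cite{Lac,Ler2,Kar1}. In Lemma~\ref{L5} we compare
with one well chosen point to avoid a maximal truncation, a device taken from
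\cite{LeOm}; similar comparisons occur in \cite[Section~4]{Kar1}.
Lemmas~\ref{L1}, \ref{L3} and~\ref{L4} are essentially in \cite{Kar1}, and we
prove them again to keep the paper self-contained. Greedy extraction of a
sparse subfamily goes back to C\'ordoba and Fefferman \cite{CoFe}, and was
recently applied to maximal functions over general sets by Conde Alonso, Lorist
and Rey \cite[Theorem~1.5]{CLR}. In the latter paper the sets are ordered by
the averages of $f$, and their disjoint parts are produced by the selection.
What we believe to be new is to prescribe the disjoint parts in advance, and to
use the maximality of the selection in place of the recursion.

\section{Outer measure and the weak type inequality}\label{S2}

For any $E\subset X$ let $\mu^*(E)=\inf\{\mu(F):F\in\ZM,\ F\supset E\}$. The
infimum is attained, as one sees by intersecting a minimizing sequence. Weak
type $(r,r)$ means that
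\[
t^r\mu^*\{|Tg|>t\}\le\|T\|_{L^r\to L^{r,\infty}}^r\|g\|_r^r,
\qquad t>0,\quad g\in L^r(X).
\]
We use it in the following form. If $A$ is a ball, $a\ge0$ and $\lambda\ge1$,
then
\begin{equation}\label{weakT}
\|g\|_r^r\le a^r\mu(A)\quad\Longrightarrow\quad
\mu^*\{|Tg|>\lambda\ZL a\}\le\frac{\mu(A)}{\lambda}.
\end{equation}
For $\ZL a>0$ take $t=\lambda\ZL a$. For $\ZL a=0$ the weak type inequality
gives $Tg=0$ almost everywhere.

\section{Covering properties of a ball-basis}

\begin{lemma}\label{L1}
\leavevmode
\begin{enumerate}
\item[(a)] Two intersecting balls $A,A'$ lie in a ball of measure at most
$\ZK\max\{\mu(A),\mu(A')\}$.
\item[(b)] The measure $\mu$ is $\sigma$-finite.
\item[(c)] If $f\in L^r(X)$, then every ball lies in a ball $B$ with
$\|f\|_r^r\le2\int_B|f|^r$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), take the hull of the ball of larger measure. By B3) with $E=X$ and
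$\varepsilon=1,1/2,1/3,\dots$, countably many balls cover $X$ up to a null set,
which gives (b). By B2) any two balls are met by a third one. Hence, by
repeated use of (a), every finite union of balls lies in a ball. Now (c)
follows by monotone convergence.
\end{proof}

Given $m>0$, define the \emph{level} of a ball $A$ by
\[
k(A)=\min\{k\in\mathbb Z:\ k\ge0,\ 2^k\mu(A)\ge m\}.
\]
Thus the balls of level $0$ are those of measure at least $m$. For $E_A=A$ the
next lemma is the usual Vitali covering lemma.

\begin{lemma}\label{L2}
Let $\ZF\subset\ZB$, and for each $A\in\ZF$ let $E_A\subset A$ be a measurable
set of positive measure. There is a countable family $\ZG\subset\ZF$ such that
the sets $E_S$, $S\in\ZG$, are pairwise disjoint, and for every $Q\in\ZF$ some
$S=S(Q)\in\ZG$ satisfies
\begin{equation}\label{sel}
Q\cap E_S\ne\varnothing,\qquad k(S)\le k(Q).
\end{equation}
If $k(Q)\ge1$, then moreover $Q\subset S^*$.
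\end{lemma}

\begin{proof}
Put $\ZG_{-1}=\varnothing$. For $n\ge0$ use Zorn's lemma to extend $\ZG_{n-1}$
to a maximal family $\ZG_n\subset\{A\in\ZF:k(A)\le n\}$ whose sets $E_A$ are
pairwise disjoint. The union $\ZG=\bigcup_n\ZG_n$ is countable by
Lemma~\ref{L1}(b). Let $Q\in\ZF$ and $n=k(Q)$. By maximality $E_Q$ meets $E_S$
for some $S\in\ZG_n$, possibly $S=Q$. This gives \eqref{sel}. If $n\ge1$, then
$2^{n-1}\mu(Q)<m\le2^n\mu(S)$, and $Q\subset S^*$ by B4).
\end{proof}

Let $M_rg(x)=\sup\{\av{g}_{A,r}:x\in A\in\ZB\}$.

\begin{lemma}\label{L3}
For $1\le r<\infty$, $g\in L^r(X)$ and $t>0$ we have
\[
\mu^*\{M_rg>t\}\le\ZK t^{-r}\|g\|_r^r.
\]
\end{lemma}

\begin{proof}
We may assume that $m=t^{-r}\|g\|_r^r$ is positive. The set $\{M_rg>t\}$ is the
union of the family $\ZF$ of balls with $\mu(A)<t^{-r}\int_A|g|^r$, and all of
these have level at least $1$. Lemma~\ref{L2} with $E_A=A$ gives disjoint balls
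$S\in\ZF$ whose hulls cover this union, and
$\sum\mu(S^*)\le\ZK\sum\mu(S)\le\ZK m$.
\end{proof}

Just as for \eqref{weakT}, it follows that for $a\ge0$ and $\lambda\ge1$
\begin{equation}\label{weakM}
\|g\|_r^r\le a^r\mu(A)\quad\Longrightarrow\quad
\mu^*\{M_rg>\lambda a\}\le\frac{\ZK\mu(A)}{\lambda}.
\end{equation}

\begin{lemma}\label{L4}
If $N\in\ZM$ and $\mu(N)>0$, then $\mu(Q\cap N)>\mu(Q)/2$ for some ball $Q$.
\end{lemma}

\begin{proof}
Suppose not, and let $U$ be given by B3) for $N$ and $\varepsilon$. Each ball
forming $U$ has at least half of its measure in $U\setminus N$, so
$M_1\ZI_{U\setminus N}>1/3$ on $U$. By Lemma~\ref{L3},
$\mu(U)\le3\ZK\varepsilon$. Hence $\mu(N)\le(3\ZK+1)\varepsilon$ for every
$\varepsilon>0$, a contradiction.
\end{proof}

\section{A preliminary estimate for bounded oscillation operators}

This section is the only place where T1) and T2) are used.

\begin{lemma}\label{L5}
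For every ball $D$ with $D^*\ne X$ there is a ball $Q\supset D^*$, $Q\ne D$,
with the following property. If $g\in L^r(X)$, $a\ge0$ and $F\in\ZM$ satisfy
\[
\av{g}^*_{Q,r}\le a,\qquad
\mu(F\cap Q)\le\frac{\mu(Q)}{4\ZK^2},\qquad
|Tg|\le\ZL a\ \text{ on }X\setminus F,
\]
then $|T(g\ZI_{X\setminus D^*})(x)|\le6\ZK^3\ZL a$ for every $x\in D$.
\end{lemma}

\begin{proof}
Take $P\supsetneq D$ from T2) and put $W=P^*\cup D^*$. By Lemma~\ref{L1}(a)
there is a ball $Q\supset W$ with $\mu(Q)\le\ZK^2\mu(P)$. Since $Q\supset P$,
we have $Q\ne D$.

Let $g$, $a$, $F$ be as in the statement. By Lemma~\ref{L1}(a) again, any ball
$A\supset P$ lies together with $Q$ in a ball of measure at most
$\ZK^3\mu(A)$. Therefore
\begin{equation}\label{avP}
\av{g}^*_{P,r}\le\ZK^{3}\av{g}^*_{Q,r}\le\ZK^3a.
\end{equation}
Since $\|g\ZI_W\|_r^r\le a^r\mu(Q)$, by \eqref{weakT} the set
$\{|T(g\ZI_W)|>4\ZK^2\ZL a\}$ has outer measure at most
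$\mu(Q)/(4\ZK^2)\le\mu(P)/4$. The same bound holds for $F\cap Q$. So some point
$\xi\in P$ belongs to neither set, and
\[
|T(g\ZI_{X\setminus W})(\xi)|\le|Tg(\xi)|+|T(g\ZI_W)(\xi)|\le5\ZK^2\ZL a.
\]
Let $x\in D$. The function $g\ZI_{X\setminus W}$ vanishes on $P^*$, and
$x,\xi\in P$. Hence T1), T2) and \eqref{avP} give
\[
|T(g\ZI_{X\setminus W})(x)|\le5\ZK^2\ZL a+\ZK^3\ZL_1a,\qquad
|T(g\ZI_{P^*\setminus D^*})(x)|\le\ZK^3\ZL_2a.
\]
It remains to add these bounds, because $X\setminus D^*$ is the disjoint union
of $X\setminus W$ and $P^*\setminus D^*$.
\end{proof}

\section{Proof of the two theorems}

We first define the sparse family. By Lemma~\ref{L1}(c) we may enlarge $B$ and
assume that $\|f\|_r^r\le2\int_B|f|^r$. Define levels with $m=\mu(B)$, and let
$\ZF$ be the family of all balls that meet $B$. By B4),
\begin{equation}\label{top}
B\subset A^*\quad\text{if }A\in\ZF\text{ and }k(A)=0.
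\end{equation}
For $A\in\ZF$ put
\[
a_A=2\ZK^2\av{f}_{A^{**},r},\qquad
f_A=\begin{cases}f\ZI_{A^{**}}&\text{if }k(A)\ge1,\\
f&\text{if }k(A)=0.\end{cases}
\]
In both cases $\|f_A\|_r^r\le2\int_{A^{**}}|f|^r\le a_A^r\mu(A)$. Let
$\lambda=10\ZK^3$. By \eqref{weakT} there is $F_A\in\ZM$ such that
\begin{equation}\label{FA}
\mu(F_A)\le\mu(A)/\lambda,\qquad
|Tf_A|\le\lambda\ZL a_A\ \text{ on }X\setminus F_A.
\end{equation}
By \eqref{weakM} and Lemma~\ref{L3}, the set
\[
\Omega_A=\{M_rf_A>\lambda a_A\}\cup\{M_1\ZI_{F_A}>1/(4\ZK^2)\}
\]
has outer measure at most $(\ZK+4\ZK^3)\mu(A)/\lambda\le\mu(A)/2$. Choose a
measurable set $E_A\subset A\setminus\Omega_A$ with $\mu(E_A)\ge\mu(A)/2$.
Apply Lemma~\ref{L2} to these sets to obtain $\ZG$, and define
\[
\ZS=\{S^{**}:S\in\ZG\}.
\]

The sets $E_S\subset S^{**}$, $S\in\ZG$, are disjoint and satisfy
$\mu(E_S)\ge\mu(S^{**})/(2\ZK^2)$. So $\ZS$ is $1/(2\ZK^2)$-sparse, and each of
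its members equals $S^{**}$ for at most $2\ZK^2$ balls $S\in\ZG$. Consequently
\begin{equation}\label{sum}
\sum_{S\in\ZG}a_S\ZI_{S^*}\le4\ZK^4\ZA_{\ZS,r}f.
\end{equation}
Finally, let $Q\in\ZF$ and $S=S(Q)$. By \eqref{sel} the ball $Q$ has a point
outside $\Omega_S$, and therefore
\begin{equation}\label{good}
\av{f_S}^*_{Q,r}\le\lambda a_S,\qquad
\mu(F_S\cap Q)\le\frac{\mu(Q)}{4\ZK^2}.
\end{equation}
Also, by \eqref{top} and Lemma~\ref{L2},
\begin{equation}\label{inc}
B\subset S^*\ \text{ if }k(S)=0,\qquad Q\subset S^*\ \text{ if }k(S)\ge1.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{T2}]
Fix $x\in B$ and put $C=6\ZK^3\lambda\ZL=60\ZK^6\ZL$. For a ball $D\ni x$ write
\[
\tau(D)=|T(f\ZI_{X\setminus D^*})(x)|.
\]
If $D^*=X$, then $\tau(D)=0$. Otherwise take $Q$ from Lemma~\ref{L5}. It
contains $x$, so $Q\in\ZF$. Let $S=S(Q)$; then $x\in S^*$ by \eqref{inc}. In
view of \eqref{FA} and \eqref{good}, Lemma~\ref{L5} applies with $g=f_S$,
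$a=\lambda a_S$ and $F=F_S$, and gives
\[
|T(f_S\ZI_{X\setminus D^*})(x)|\le Ca_S.
\]
If $k(S)=0$, then $f_S=f$. If $k(S)\ge1$, then $D^*\subset Q\subset S^{**}$, so
that $f\ZI_{X\setminus D^*}=f_S\ZI_{X\setminus D^*}+f\ZI_{X\setminus S^{**}}$.
Thus
\begin{equation}\label{step}
\tau(D)\le
\begin{cases}Ca_S&\text{if }k(S)=0,\\
Ca_S+\tau(S^*)&\text{if }k(S)\ge1.\end{cases}
\end{equation}

If $k(S)=0$ or $S^{**}=X$, we stop. Otherwise we repeat this step with $S^*$ in
place of $D$, and obtain balls $Q'\supsetneq S^*$ and $S'=S(Q')$. The ball $Q'$
meets $S$ and does not lie in $S^*$, so $\mu(Q')>2\mu(S)$ by B4). Since
$k(S)\ge1$, this implies
\[
k(S')\le k(Q')\le k(S)-1.
\]
Hence the process stops after finitely many steps and uses no ball of $\ZG$
twice. Adding the inequalities \eqref{step} and using \eqref{sum}, we get
\[
\tau(D)\le C\sum_{S\in\ZG}a_S\ZI_{S^*}(x)
\le240\,\ZK^{10}\ZL\cdot\ZA_{\ZS,r}f(x).
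\]
Now take the supremum over $D\ni x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
We claim that the measurable set
\[
N=B\setminus\bigcup_{S\in\ZG}(S^*\setminus F_S)
\]
is null. If not, Lemma~\ref{L4} gives a ball $Q$ with $\mu(Q\cap N)>\mu(Q)/2$.
Then $Q\in\ZF$, and for $S=S(Q)$ we have $Q\cap N\subset S^*$ by \eqref{inc}.
The definition of $N$ forces $Q\cap N\subset F_S$, which contradicts
\eqref{good}.

So almost every $x\in B$ lies in $S^*\setminus F_S$ for some $S\in\ZG$. The
function $f-f_S$ is either $0$ or $f\ZI_{X\setminus S^{**}}$, and hence
$|T(f-f_S)(x)|\le T^*f(x)$. By \eqref{FA}, \eqref{sum} and the bound for $T^*$
just proved,
\[
|Tf(x)|\le\lambda\ZL a_S+T^*f(x)
\le(40\,\ZK^7+240\,\ZK^{10})\,\ZL\cdot\ZA_{\ZS,r}f(x).
\]
Since $\ZK\ge1$, the theorem follows.
\end{proof}

\end{document}
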